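# A short proof that Lee–Yang varieties give Fourier quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Kummer, Kurasov and Vinzant proved that strict Lee–Yang varieties produce Delone Fourier quasicrystals in every dimension. We give a short, self-contained proof of their theorem, including its description of the spectrum. Each Fourier coefficient is a polynomial in the matrix that defines the section, so its vanishing can be tested on well-chosen integer matrices. For those matrices the coefficient is the mean of a finite sum, and one shift of contour shows that this mean is zero.

## 1. Introduction

Fix $1\le d\le n$ and put $c=n-d$. Write $e(t)=e^{2\pi it}$, applied coordinatewise to vectors, and $\hat f(x)=\int f(\xi)e(-x\cdot\xi)\,d\xi$. For a vector $u$ with entries in $\mathbb R\cup\{\pm\infty\}$, let $\operatorname{var}(u)$ be its number of sign changes after zeros are discarded. Call a real $n\times d$ matrix $L$ *positive* if all its $d\times d$ minors $L_I$ are positive. Let $B_R$ be the open ball of radius $R$ about $0$ in $\mathbb R^d$.

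A set $\Lambda\subset\mathbb R^d$ is *Delone* if its points are separated by a fixed positive distance and it meets every ball of some fixed radius. It is a *Fourier quasicrystal* if there are a locally finite set $\Lambda'$ (the *spectrum*) and nonzero numbers $c_\xi$ such that
$$\sum_{x\in\Lambda}\hat f(x)=\sum_{\xi\in\Lambda'}c_\xi f(\xi)$$
for all Schwartz functions $f$, and $\#(\Lambda\cap B_R)+\sum_{\xi\in\Lambda'\cap B_R}|c_\xi|$ grows at most polynomially in $R$.

**Theorem 1** ([AKKV, Theorem 2.3]). *Let $X\subset(\mathbb P^1)^n$ be a nonempty closed algebraic subvariety of pure dimension $c$. Assume:*

- **(H1)** *every $z\in X$ outside the torus $|z_1|=\dots=|z_n|=1$ satisfies $\operatorname{var}(\log|z|)\ge d$;*
- **(H2)** *$X$ is smooth at each of its points on that torus.*

*Let $L$ be positive, and put*
$$\Lambda=\{x\in\mathbb C^d:e(Lx)\in X\},\qquad K=\{k\in\mathbb Z^n:\operatorname{var}(k)<d\}.$$
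*Then $\Lambda$ is contained in $\mathbb R^d$, is Delone, and is a Fourier quasicrystal whose spectrum lies in the locally finite set $L^tK$. More precisely, there are numbers $a_k$ with $|a_k|\le a_0$ such that, for all Schwartz functions $f$,*
$$\sum_{x\in\Lambda}\hat f(x)=\sum_{k\in K}a_kf(L^tk).\tag{1}$$

A *strict Lee–Yang variety* is one that satisfies (H1) and (H2) and is also invariant under $z\mapsto1/\bar z$. We will not need to assume this invariance.

### Previous work

The case $d=1$ is due to Kurasov and Sarnak [KS]. Lawton and Tsikh [LT] treated sufficiently generic real-rooted systems of $d$ trigonometric equations in $d$ variables, using the Gelfond–Khovanskii residue formula.

The general theorem is due to Alon, Kummer, Kurasov and Vinzant [AKKV]. The $a_k$ are Fourier coefficients of a measure on the torus part of $X$, and the main difficulty is to show that $a_k=0$ for $k\notin K$. In [AKKV, §4.5] this is done by projecting $X$ to coordinates chosen according to $k$ and controlling the poles of a differential form over a solid torus. The argument then applies Hironaka's resolution of singularities, Poincaré duality and Stokes' theorem.

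Wei [W, §10] extended the construction to singular varieties and cycles, with multiplicities. That proof obtains the vanishing from the trace of a holomorphic form over a solid torus. In its greater generality it also draws on local intersection degrees, a reduction by torus isogenies, and results of [AKKV]. Converses of Theorem 1 are proved in [W] and by Alon and Kummer [AK].

### What is new

The contribution of this paper is the proof, and chiefly the vanishing argument in Proposition 4. Instead of fixing $L$, we fix $k$ and move $L$. Since $a_k$ is a polynomial in $L$, it suffices to treat integer matrices whose columns are almost orthogonal to $k$. For these, $a_k$ is the mean of a holomorphic *function* on $(\mathbb C^*)^n$ that decays in an explicit direction.

This step needs no resolution of singularities, homology, traces of differential forms, or analysis of poles at the boundary of $(\mathbb P^1)^n$. The decay follows from a single elementary inequality, (3) below. The same inequality gives real-rootedness and transversality, so the theory of real-fibered morphisms used in [AKKV] is not needed either. No result of [AKKV], [W] or [AK] is used.

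Several ingredients are known, and we reprove them. Lemma 2 belongs to the classical theory of Gantmacher and Krein [GK]. The passage through a measure on the torus follows Meyer [Me] and [AKKV], and the linear dependence of this measure on the minors of $L$ was observed in [AKKV, §7]. Sums over fibres in rational directions also appear in [W], in the proof of the converse theorem.

### Tools

Besides calculus, Fourier series, Cauchy's theorem and basic properties of varieties, the proof of Theorem 1 uses two textbook facts.

- **(F1)** Let $\pi:Z\to(\mathbb C^*)^n$ be a morphism from an affine variety of pure dimension $n$. Over the complement of some proper algebraic subset, $\pi$ is an unramified holomorphic covering with finitely many sheets. (See [Mu, Ch. 3] for irreducible $Z$ and dominant $\pi$. In general, also remove the Zariski closures of the images of the non-dominant components and of the intersections of distinct components.)
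- **(F2)** Riemann's extension theorem: a function that is holomorphic off a proper analytic subset of a connected complex manifold, and locally bounded near that subset, extends holomorphically across it.

## 2. Sign changes

**Lemma 2.** *Let $L$ be positive.*

(a) *If $u\in\mathbb R^n$ and $\operatorname{var}(u)\ge d$, then $(DL)^tu=0$ for some diagonal matrix $D$ with positive diagonal entries.*

(b) *$\operatorname{var}(Lv)<d$ for every $v\in\mathbb R^d$.*

(c) *There is $C>0$ such that $|u|\le C|L^tu|$ for all $u\in\mathbb R^n$ with $\operatorname{var}(u)<d$.*

*Proof.* (a) Let $\ell_1,\dots,\ell_n$ be the rows of $L$. Choose $J=\{j_0<\dots<j_d\}$ on which the entries of $u$ are nonzero and alternate in sign. Cramer's rule gives $\sum_s(-1)^sL_{J\setminus\{j_s\}}\ell_{j_s}=0$. Hence $\sum_{j\in J}b_ju_j\ell_j=0$ with all $b_j>0$. The vectors $u_j\ell_j$, $j\in J$, span $\mathbb R^d$, so there is also a relation $\sum_{j=1}^nt_ju_j\ell_j=0$ with $t_j=1$ for $j\notin J$. Adding a large multiple of the first relation makes every $t_j$ positive. Take $D=\operatorname{diag}(t_j)$.

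(b) Otherwise (a) applies to $u=Lv$ and gives $0=v^tL^tDu=u^tDu>0$.

(c) The set $\{\operatorname{var}<d\}$ is a closed cone. By compactness it suffices to show that $L^tu\ne0$ for each nonzero $u$ in it. Split $\{1,\dots,n\}$ into $d$ consecutive nonempty intervals, on each of which $u$ has no sign change. Then $u=Bv$ with $v\ne0$, where the $s$-th column of $B$ is a nonzero nonnegative vector supported on the $s$-th interval. The minors $B_I$ are nonnegative and not all zero. By Cauchy–Binet, $\det(L^tB)=\sum_IL_IB_I>0$, so $L^tu=L^tBv\neq0$. ∎

## 3. The basic inequality

Identify $G=\mathbb C^n/\mathbb Z^n$ with $(\mathbb C^*)^n$ by $w\mapsto e(w)$. The torus becomes $\mathbb T=\mathbb R^n/\mathbb Z^n$, and $\log|e(w)|=-2\pi\operatorname{Im}w$. Put
$$Y=X\cap G,\qquad M=X\cap\mathbb T.$$

The compact set $M$ is nonempty. Indeed, since $X$ is projective of dimension $c$, some coordinate projection $X\to(\mathbb P^1)^c$ is dominant, hence onto. For a point $z$ above $(1,\dots,1)$, the vector $\log|z|$ has at most $d$ nonzero entries. So $z\in M$ by (H1).

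Let $\Omega$ be the connected component of the open set of positive matrices that contains the given matrix. It is stable under $L\mapsto DL$ for $D$ as in Lemma 2(a), since these $D$ form a connected group that preserves positivity. In particular, $\Omega$ is a connected open cone. **In this section and the next, $L$ varies over $\Omega$.** By (H1) and Lemma 2(b),
$$\operatorname{Im}w\ne Lv\qquad\text{for all }w\in Y\text{ and }v\in\mathbb R^d\setminus\{0\}.\tag{2}$$

Let $\delta(L)>0$ be the distance, in operator norm, from $L$ to the complement of $\Omega$. It is continuous and homogeneous of degree one. Define
$$\Phi_L:Y\times\mathbb C^d\to G,\qquad\Phi_L(w,x)=w-Lx.$$
The basic inequality is
$$\boxed{\ \delta(L)\,|\operatorname{Im}x|\le|\operatorname{Im}\Phi_L(w,x)|.\ }\tag{3}$$
To prove it, put $v=\operatorname{Im}x$ and $h=\operatorname{Im}\Phi_L(w,x)$, and assume $v\ne0$. The matrix $L+hv^t/|v|^2$ sends $v$ to $\operatorname{Im}w$, so by (2) it is not in $\Omega$. Its distance from $L$ is $|h|/|v|$, which gives (3).

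By (3), $\Phi_L^{-1}(\mathbb T)=M\times\mathbb R^d$. Thus all the sets
$$\Lambda_y=\{x\in\mathbb C^d:y+Lx\in Y\},\qquad y\in\mathbb T,$$
are contained in $\mathbb R^d$. In particular, **$\Lambda=\Lambda_0$ is real.**

**Lemma 3.** *$M$ is a real $c$-dimensional submanifold of $\mathbb T$, and $\Phi_L:M\times\mathbb R^d\to\mathbb T$ is a local diffeomorphism. The absolute value of its Jacobian at $(p,x)$ has the form*
$$J_L(p)=\sum_I\nu_I(p)L_I,\tag{4}$$
*where the $\nu_I$ are continuous functions on $M$ that do not depend on $L\in\Omega$.*

*Proof.* Let $p\in M$. By (H2), $Y$ is a complex $c$-manifold near $p$. Given $\tau\in T_pY$ and $x\in\mathbb C^d$, take a curve $w(t)$ in $Y$ with $w(0)=p$ and $w'(0)=\tau$. Apply (3) to $(w(t),tx)$, divide by $t$, and let $t\downarrow0$. This gives
$$\delta(L)|\operatorname{Im}x|\le|\operatorname{Im}(\tau-Lx)|.$$
If $\tau=Lx$, applying this to $(\tau,x)$ and to $(i\tau,ix)$ gives $x=0$. Hence $\mathbb C^n=T_pY\oplus L\mathbb C^d$.

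Let $A$ be a real $c\times n$ matrix with kernel $L\mathbb R^d$. Then $w\mapsto A(w-p)$ is a holomorphic chart on $Y$ near $p$. By (2), it takes real values exactly on $M$. So $M$ is a real $c$-manifold and $\mathbb R^n=T_pM\oplus L\mathbb R^d$.

In a local orthonormal frame $\tau_1,\dots,\tau_c$ of $TM$, we therefore have $J_L=|\det(\tau_1,\dots,\tau_c,L)|\neq0$. Since $\Omega$ is connected, the sign of this determinant is independent of $L$ and locally constant in $p$. Laplace expansion gives (4). ∎

Let $\sigma$ be surface measure on $M$ (counting measure if $c=0$). For $k\in\mathbb Z^n$ define
$$a_k(L)=\int_Me(-k\cdot p)\,J_L(p)\,d\sigma(p).\tag{5}$$
Then $|a_k(L)|\le a_0(L)$ and $a_0(L)>0$. By (4), **$a_k$ is a homogeneous polynomial on $\Omega$.**

For integrable $g$ on $\mathbb R^d$, the change of variables $y=p-Lx$ gives
$$\int_{\mathbb T}\ \sum_{x\in\Lambda_y}g(x)\,e\bigl(-k\cdot(y+Lx)\bigr)\,dy=a_k(L)\int_{\mathbb R^d}g(x)\,dx.\tag{6}$$
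Indeed, both sides equal $\int_{M\times\mathbb R^d}g(x)e(-k\cdot p)J_L(p)\,d\sigma(p)\,dx$.

## 4. Vanishing of the coefficients

**Proposition 4.** *Let $k\in\mathbb Z^n\setminus\{0\}$. If $L_0^tk=0$ for some $L_0\in\Omega$, then $a_k(L)=0$ for every $L\in\Omega$.*

*Proof.* The open cone
$$U=\{L\in\Omega:\ |L^tk|<\tfrac12\delta(L)|k|\}$$
contains $L_0$. A homogeneous polynomial that vanishes at the integer points of $U$ vanishes at its rational points, and hence identically. So we may assume that $L\in U$ has integer entries.

Then $\Phi_L$ descends to a map $\pi:Y\times(\mathbb C/\mathbb Z)^d\to G$. In multiplicative coordinates it is given by Laurent monomials, so it is a morphism between affine varieties of pure dimension $n$. By (F1), it is a covering with $N<\infty$ sheets over the complement of a proper algebraic subset $E\subset G$. Therefore the finite sum
$$S(y)=\sum_{\pi(w,x)=y}e(-k\cdot w)$$
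is holomorphic on $G\setminus E$. In each term $w=y+Lx$. By (3) and the definition of $U$,
$$k\cdot\operatorname{Im}w=k\cdot\operatorname{Im}y+L^tk\cdot\operatorname{Im}x\le k\cdot\operatorname{Im}y+\tfrac12|k|\,|\operatorname{Im}y|.$$
Consequently
$$|S(y)|\le N\exp\bigl(2\pi k\cdot\operatorname{Im}y+\pi|k|\,|\operatorname{Im}y|\bigr).\tag{7}$$
By (F2), $S$ extends holomorphically to $G$, and (7) persists by continuity.

The set $E\cap\mathbb T$ has measure zero, since a nonzero trigonometric polynomial vanishes on it. For $y\in\mathbb T$, the fibre $\pi^{-1}(y)$ consists of the points $(y+Lx,x)$ with $x\in\Lambda_y\cap[0,1)^d$. Apply (6) to the indicator function of $[0,1)^d$, and then shift the contour by Cauchy's theorem in each variable:
$$a_k(L)=\int_{\mathbb T}S(y)\,dy=\int_{\mathbb T}S(y-isk)\,dy\qquad(s>0).$$
By (7), $|a_k(L)|\le Ne^{-\pi s|k|^2}$. Let $s\to\infty$. ∎

## 5. Proof of Theorem 1

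Now let $L$ be the given matrix, and write $a_k=a_k(L)$. By Lemma 2(a) and Proposition 4, $a_k=0$ for $k\notin K$. By Lemma 2(c), $|k|\le C|L^tk|$ for $k\in K$.

**Separation.** There is $r>0$ such that, for every $y\in\mathbb T$, distinct points of $\Lambda_y$ are at least $r$ apart. Otherwise there are $p_j\in M$ and nonzero $v_j\to0$ in $\mathbb R^d$ with $p_j+Lv_j\in M$. By compactness we may assume $p_j\to p\in M$. The distinct points $(p_j,0)$ and $(p_j+Lv_j,v_j)$ both tend to $(p,0)$ and have the same image under $\Phi_L$. This contradicts Lemma 3.

**The summation formula.** For a Schwartz function $f$, put
$$F(y)=\sum_{x\in\Lambda_y}\hat f(x),\qquad y\in\mathbb T.$$
This function is continuous. To see this, first replace $\hat f$ by a continuous compactly supported $g$. A partition of unity splits the function $(p,x)\mapsto g(x)$ on $M\times\mathbb R^d$ into finitely many pieces, each compactly supported in an open set on which $\Phi_L$ is a diffeomorphism. Each piece contributes a continuous function of $y$. By separation and the decay of $\hat f$, the function $F$ is a uniform limit of such sums.

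Taking $g(x)=\hat f(x)e(L^tk\cdot x)$ in (6) and using Fourier inversion, we get
$$\int_{\mathbb T}F(y)e(-k\cdot y)\,dy=a_kf(L^tk).$$
These Fourier coefficients vanish off $K$. They are absolutely summable, because $|a_k|\le a_0$ and $|k|\le C|L^tk|$ on $K$. Since $F$ is continuous,
$$F(y)=\sum_{k\in K}a_kf(L^tk)\,e(k\cdot y)\qquad\text{for every }y\in\mathbb T.\tag{8}$$
At $y=0$ this is (1).

**Growth.** Only $O(R^n)$ vectors $k\in K$ satisfy $|L^tk|<R$, for $R>1$. Hence $L^tK$ is locally finite, and the finite sums $c_\xi=\sum_{k\in K,\,L^tk=\xi}a_k$ satisfy $\sum_{|\xi|<R}|c_\xi|=O(R^n)$. Separation gives $\#(\Lambda\cap B_R)=O(R^d)$. So $\Lambda$ is a Fourier quasicrystal with spectrum $\{\xi\in L^tK:c_\xi\ne0\}$.

**Relative density.** Take $f$ supported in $B_{1/C}$ with $f(0)=1$. Then (8) reads $F\equiv a_0>0$, so no $\Lambda_y$ is empty. Thus the increasing open sets $\Phi_L(M\times B_R)$, $R>0$, cover $\mathbb T$. By compactness one of them equals $\mathbb T$, and for this $R$ every $\Lambda_y$ meets $B_R$. Since $\Lambda_{Lt}=\Lambda-t$ for $t\in\mathbb R^d$, the set $\Lambda$ meets every ball of radius $R$. Hence $\Lambda$ is Delone. This completes the proof of Theorem 1. ∎

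## 6. Weaker hypotheses

This section is not needed for Theorem 1. It shows that the same argument handles non-strict and singular varieties, treated in [AKKV, §8] and [W, §10], without any change of coordinates.

For singular varieties we use the standard *conservation of number* [Ch]. Let $\Phi$ be a holomorphic map from a pure $n$-dimensional analytic set to a complex $n$-manifold. A point $q$ that is isolated in its fibre has a local degree $m(q)\in\mathbb Z_{>0}$, equal to $1$ where $\Phi$ is locally biholomorphic. Moreover, $q$ has arbitrarily small neighbourhoods $W$ such that, for all $y$ near $\Phi(q)$, the local degrees of the points of $W\cap\Phi^{-1}(y)$ add up to $m(q)$.

**Theorem 5.** *Let $Y\subset G$ be a closed algebraic subvariety of pure dimension $c$ that meets $\mathbb T$. Suppose that (2) holds for all matrices in a neighbourhood of a real $n\times d$ matrix $L$. Then $\Lambda_0$ is real and locally finite. Give each $x\in\Lambda_0$ the weight $m(x)$ equal to the local degree of $\Phi_L$ at $(Lx,x)$. The total weight in a unit ball is uniformly bounded, and there are $C>0$ and bounded numbers $a_k$ such that*
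$$\sum_{x\in\Lambda_0}m(x)\hat f(x)=\sum_{k\in\mathbb Z^n,\ |k|\le C|L^tk|}a_kf(L^tk)$$
*for all Schwartz functions $f$. If $Y$ is smooth along $M=Y\cap\mathbb T$, then all weights equal $1$ and $\Lambda_0$ is Delone.*

*Proof.* Let $\Omega$ be the open cone generated by a small ball about $L$. Then (2) and (3) hold on $\Omega$. Put $C=1/\delta(L)$ and replace $K$ by $\{k\in\mathbb Z^n:|k|\le C|L^tk|\}$. For $k$ outside this set, the matrix $L_0=L-kk^tL/|k|^2$ satisfies $\|L_0-L\|<\delta(L)$ and $L_0^tk=0$. This replaces Lemma 2. If $Y$ is smooth along $M$, the rest of the proof is unchanged.

In general, two further changes are needed. They apply to every $L\in\Omega$.

First, each $\Lambda_y$ is a complex analytic subset of $\mathbb C^d$ contained in $\mathbb R^d$, so it is locally finite. Weight its points by local degree. All fibres over $\mathbb T$ are real and $M$ is compact. Conservation of number therefore shows that the weighted sum over $\Lambda_y$ of any $g\in C_c(\mathbb R^d)$ is continuous in $y\in\mathbb T$, and hence bounded. Since $\Lambda_{y+Lt}=\Lambda_y-t$ with the same weights, the total weight in a unit ball is bounded uniformly in $y$ and in the ball. This replaces separation in §5.

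Second, use $M'=M\setminus Y_{\rm sing}$ in Lemma 3 and in (5). The real algebraic set $M\cap Y_{\rm sing}$ has dimension at most $\dim_{\mathbb C}Y_{\rm sing}<c$. So the image of $(M\cap Y_{\rm sing})\times\mathbb R^d$ in $\mathbb T$ is a null set, and off it all weights equal $1$. Formula (6) with $k=0$ and $g$ the indicator function of $[0,1)^d$ has nonnegative integrands, so it remains valid. It shows that each $J_L$ is integrable on $M'$. The minors $L_I$ are linearly independent functions on $\Omega$, so each $\nu_I$ is a finite linear combination of functions $J_L$ and is integrable too.

Thus $a_k$ is again a homogeneous polynomial, and (6) holds for all $k$ and all integrable $g$. Proposition 4 and the derivation of (8) now apply as written. ∎
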